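\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\tX}{\widetilde X}
\newcommand{\vol}{{\rm vol}}
\newcommand{\pp}{\mathbf p}
\newcommand{\uu}{\mathbf u}
\newcommand{\nn}{\mathbf n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Tubes of Higher Codimension in Negatively Curved Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{collar lemma, totally geodesic submanifold, tubular neighborhood theorem, volume bound}
\subjclass[2020]{Primary 53C20, 53C40; Secondary 22E40, 53C55}

\begin{document}

\begin{abstract}
We determine the dimensions in which the collar lemma holds. If $2k\ge n$, an embedded totally geodesic $k$-dimensional submanifold of a pinched negatively curved $n$-manifold has a tube whose width is bounded below in terms of its own volume $V$. If $2k<n$ there is no such bound, even in constant curvature. For real hyperbolic manifolds the optimal width decays at least exponentially when $2k=n$, decays polynomially when $2k>n$, and has exact order $V^{-1/(2k-n)}$ when $2k\ge n+2$. In this last range, and for complex submanifolds of complex hyperbolic manifolds with $2k>n$, we also prove that the volume of the ambient manifold is at least a dimensional constant times $V$.
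\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

By the collar lemma \cite{Keen}, a simple closed geodesic of bounded length on a hyperbolic surface cannot pass very close to itself. Basmajian \cite{B-tubular} proved the same for embedded totally geodesic hypersurfaces of bounded volume in hyperbolic manifolds. In codimension two there are results in both directions. The statement is false for geodesics in hyperbolic $3$-manifolds, yet Basmajian and Kim \cite{BK} proved it for complex geodesic surfaces in complex hyperbolic $2$-manifolds. In this paper we show that the difference is entirely a matter of dimension. A tubular neighborhood theorem holds exactly when the submanifold has at least half the dimension of the manifold, and it requires neither a complex structure nor a locally symmetric metric.

Throughout, $X=\tX/\Gamma$ is a complete Riemannian $n$-manifold with sectional curvature
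\[
-1\le K\le -a^2<0 .
\]
It may have infinite volume, and nothing is assumed about its injectivity radius. Dimensions are real unless stated otherwise. We write $S\hookrightarrow X$ for a complete embedded totally geodesic submanifold of finite volume $V$, with finitely many components, each of dimension $k$, where $1\le k<n$. As in \cite{BK}, we require that distinct lifts of $S$ to $\tX$ have no common point at infinity. This is necessary for a tube to exist, and is automatic when $S$ is closed. The \emph{width} $w(S)$ is half the infimum of the distances between distinct lifts. The normal exponential map embeds the open disc bundle of radius $w(S)$ in $X$. In particular, different components of $S$ have disjoint tubes of this width.

\medskip\noindent\textbf{Theorem A.} [Theorem \ref{thm:tube} and Proposition \ref{prop:notube}]
\textit{Let $S\hookrightarrow X$.
\begin{enumerate}
\item If $2k\ge n$, then $w(S)\ge \exp\bigl(-C(1+V)^3\bigr)$, where $C$ depends only on $n$.
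\item If $2k>n$, then $w(S)\ge c\,(1+V)^{-\frac{3}{a(2k-n)}}$, where $c>0$ depends only on $n$ and $a$.
\end{enumerate}
On the other hand, whenever $2k<n$ there is a closed hyperbolic $k$-manifold which embeds totally geodesically in complete hyperbolic $n$-manifolds with arbitrarily small width. The same is true for complex submanifolds of complex hyperbolic manifolds.}
\medskip

For example, a closed embedded totally geodesic surface in a real hyperbolic $4$-manifold has a tube whose width depends only on its Euler characteristic. So does a closed embedded totally real geodesic surface in a complex hyperbolic $2$-manifold.

A little above the middle dimension a second method gives much more. It applies in the following two cases, and to each we attach exponents $h$ and $\beta$.
\begin{itemize}
\item[(I)] $a(k-1)>n-k$. Here $h=a(k-1)$ and $\beta=a(2k-n)$. For real hyperbolic manifolds the condition is $2k\ge n+2$.
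\item[(II)] $X$ is complex hyperbolic, $S$ is a complex submanifold, and $2k>n$. Here $h=k$ and $\beta=2k-n+2$.
\end{itemize}
Case (II) includes complex hypersurfaces in every complex dimension at least three.

\medskip\noindent\textbf{Theorem B.} [Theorem \ref{thm:linear}]
\textit{Let $S\hookrightarrow X$ satisfy {\rm(I)} or {\rm(II)}. The following hold with positive constants depending only on $n$ and $a$.
\begin{enumerate}
\item The lengths $d_i\le \frac14$ of the orthogeodesics of $S$ satisfy $\sum_i d_i^{-\beta}\le CV$. In particular,
\[
w(S)\ge c\,(1+V)^{-1/\beta}.
\]
\item For $0<r\le\frac12$, the normal disc bundle of radius $r$ embeds over a subset of $S$ of volume at least $(1-Cr^h)V$.
\item $\vol(X)\ge c\,\vol(S)$.
\end{enumerate}}
\medskip

Thus, however large $S$ is, most of it has a collar of universal width. Passing to finite covers shows that the linear order in item (3) is best possible.

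\medskip\noindent\textbf{Corollary C.} [Corollary \ref{cor:finite}]
\textit{If $X$ is closed, it contains only finitely many $S\hookrightarrow X$ satisfying {\rm(I)} or {\rm(II)}. In case {\rm(II)} they all satisfy $|\chi(S)|\le C|\chi(X)|$, where $C$ depends only on $n$.}
\medskip

Finally we show that the width in Theorem B is optimal in constant curvature. Define the \emph{optimal tube function} $w_{k,n}(V)$ to be the infimum of $w(S)$ over all $k$-dimensional $S\hookrightarrow X$ of volume at most $V$ in real hyperbolic $n$-manifolds.

\medskip\noindent\textbf{Theorem D.} [Theorem \ref{thm:optimal}]
\textit{Let $n\ge3$. There are positive constants $c,C$, depending only on $n$, such that for all large $V$,
\[
\begin{array}{rcll}
&w_{k,n}(V)&=0&\text{if }2k<n,\\[3pt]
e^{-CV^3}\le&w_{k,n}(V)&\le e^{-cV}&\text{if }2k=n,\\[3pt]
cV^{-3}\le&w_{k,n}(V)&\le CV^{-1}&\text{if }2k=n+1,\\[3pt]
cV^{-\frac1{2k-n}}\le&w_{k,n}(V)&\le CV^{-\frac1{2k-n}}\quad&\text{if }2k\ge n+2.
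\end{array}
\]
The upper bounds are realized by closed connected submanifolds.}
\medskip

In particular, the tube about a totally geodesic surface in a real hyperbolic $4$-manifold can be exponentially thin in the genus. By \cite{BK}, this never happens for a complex geodesic surface in a complex hyperbolic $2$-manifold.

\subsection{A little history}
The collar lemma was extended to surfaces of variable curvature in \cite{Buser,CF}. Basmajian's theorem was extended to hypersurfaces in pinched negative curvature by Basmajian, Brisson, Hassannezhad and M\'etras \cite{BBHM}. For hypersurfaces one shows that the projection of one lift to a neighboring lift embeds in $S$, and this uses the fact that lifts separate $\tX$. For complex lines in $\HH^2_\C$ the projection need not embed. Basmajian and Kim \cite{BK} control its overlaps by a holonomy estimate and obtain a width of order $1/|\chi|$. To our knowledge theirs was the only tubular neighborhood theorem in higher codimension, apart from results about short geodesics. In these previously known cases the bounds of \cite{B-tubular,BBHM,BK} are better than the general bound of Theorem A.

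For hypersurfaces, the linear volume bound is due to Zeghib \cite{Zeghib} and Miyamoto \cite{Miyamoto}, and item (1) of Theorem B is related to Basmajian's identity \cite{B-ortho}. The volume bound deduced in \cite{BK} tends to zero as the surface grows. Koziarz and Maubon \cite{KM} used equidistribution to prove that a closed ball quotient has only finitely many exceptional totally geodesic divisors. Recently Hu and Zhang \cite{HZ} bounded the number of maximal complex totally geodesic submanifolds of a non-arithmetic ball quotient linearly in its volume. Theorem B concerns only embedded submanifolds, but it bounds their volume and makes no assumption on arithmeticity.

\subsection{Outline of proof}
Let $L$ and $L'$ be lifts of $S$ at a small distance $d$. We study their \emph{$r$-overlap}, the set of points of $L$ within distance $r$ of $L'$.

Both lifts are perpendicular to the orthogeodesic joining them. If $2k\ge n$, they therefore have at least $2k-n+1$ independent parallel directions. This is the dimension count in Frankel's intersection theorem for positive curvature \cite{Frankel}. In negative curvature it shows that $L$ and $L'$ stay close for a time about $\log(1/d)$ in these directions, so the overlap is large. If it is too large compared with $V$, then two distant points of it have nearly the same image in $S\times S$. Outside the thin part of $X$ this produces a non-trivial element of $\Gamma$ preserving both lifts, which is impossible. The thin part is handled by the Margulis lemma. This proves the bounds in Theorem A.

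For Theorem B we let $P(r)$ be the total volume of the $r$-overlaps of all pairs of lifts, modulo $\Gamma$. The divergence of disjoint lifts gives $P(r)\le Cr^hP(1)$. In the other direction, if many lifts cross a unit ball then many pairs of them come within distance $r$, and this gives $P(1)\le Cr^{k-n}(V+P(r))$. When $h>n-k$ the two inequalities force $P(1)\le CV$. This absorption of one scale by another is in the spirit of Margulis functions, which are used in \cite{MO} to isolate geodesic planes in a fixed hyperbolic $3$-manifold.

The examples come from a combination theorem, as they do in \cite{B-tubular,BK}. To make them sharp we need closed hyperbolic manifolds that are not much larger than a given quasiconvex subset. We obtain these from the canonical completion of Haglund and Wise \cite{HW1}, with the degree count used by Bou-Rabee, Hagen and Patel \cite{BHP}.

\subsection{Section plan and notation}
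Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:div} studies a single pair of lifts. The tubular neighborhood theorem is proved in Section \ref{sec:tube}, and Theorem B and its corollary in Section \ref{sec:vol}. Section \ref{sec:comb} contains the examples and the proof of Theorem D.

The letters $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise they depend only on $n$ and $a$. A set is \emph{$r$-separated} if its points are pairwise at distance at least $r$. Table \ref{tab} lists the recurring notation.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
{\bf Definition}&{\bf Notation}&{\bf Section}\\ \hline
volume and width of $S$&$V$, $w(S)$&\ref{sec:intro}\\ \hline
exponents in cases (I) and (II)&$h$, $\beta$&\ref{sec:intro}\\ \hline
distance, closed ball in $\tX$&$\rho$, $B(x,r)$&\ref{sec:prelim}\\ \hline
stabilizer of $L$, projection to $L$&$\Gamma_L$, $\Pi_L$&\ref{sec:prelim}\\ \hline
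$r$-overlap and its volume&$O_r$, $v_r$&\ref{sec:prelim}\\ \hline
least displacement, Margulis constant&$\ell$, $\mu$&\ref{sec:prelim}\\ \hline
total volume of the $r$-overlaps&$P(r)$&\ref{sec:vol}\\ \hline
\end{tabular}
\medskip
\caption{Notation}\label{tab}
\end{table}

\section{Negative curvature preliminaries}\label{sec:prelim}

General references for this section are \cite{BGS,Bowditch,BH}.

\subsection{Comparison}
Let $\rho$ denote distance in $\tX$. Suppose two unit speed rays leave a point at angle $\theta$, and let $\rho(t)$ be the distance between them at time $t$. By Toponogov's theorem for $K\ge-1$,
\begin{equation}\label{eq:top}
\frac{\sinh(\rho(t)/2)}{\sinh t}\ \text{ is non-increasing,}\qquad\text{and}\qquad \rho(t)\le\theta\sinh t .
\end{equation}
Since $K\le -a^2$, we also have
\begin{equation}\label{eq:cat}
\sinh(a\rho(t)/2)\ge\sin(\theta/2)\sinh(at).
\end{equation}
A ball of radius $r\le4$ in a complete totally geodesic $j$-dimensional subspace of $\tX$, or in $\tX$ itself, has volume between $cr^j$ and $Cr^j$. These constants depend only on $n$.

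\subsection{Lifts and overlaps}
The lifts of $S$ are pairwise disjoint complete totally geodesic subspaces of $\tX$. If $L$ is a lift and $\Gamma_L$ is its stabilizer in $\Gamma$, then $L/\Gamma_L$ is a component of $S$. The function $\rho(\cdot,L)$ is convex, and the nearest point projection $\Pi_L$ does not increase distances.

\begin{defn}
For distinct lifts $L$ and $L'$, the \emph{$r$-overlap} is
\[
O_r=O_r(L,L')=\{x\in L:\rho(x,L')\le r\}.
\]
Its volume in $L$ is denoted $v_r=v_r(L,L')$.
\end{defn}

\begin{lem}\label{lem:basic}
The sets $O_r$ are compact and convex, the distance $\rho(L,L')$ is positive and attained, and $\Gamma_L\cap\Gamma_{L'}$ is trivial.
\end{lem}

\begin{proof}
The set $O_r$ is closed and convex. If it were unbounded it would contain a ray, whose endpoint would be a common point at infinity of $L$ and $L'$. So it is compact, and the second assertion follows. The group $\Gamma_L\cap\Gamma_{L'}$ preserves a non-empty compact set, so it is finite. It is trivial because $\Gamma$ is torsion-free.
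\end{proof}

The shortest segment from $L$ to $L'$ is their \emph{orthogeodesic}. We always denote its length by $d$ and its endpoints by $p\in L$ and $p'\in L'$. The orthogeodesics of $S$ are the images of these segments in $X$.

\subsection{The thin part}
Set $\ell(x)=\min\{\rho(x,\gamma x):1\ne\gamma\in\Gamma\}$. This function is $\Gamma$-invariant and $2$-Lipschitz. We use the Margulis lemma in the following form (see \cite[\S10]{BGS} and \cite{Bowditch}). There is $\mu\in(0,1)$, depending only on $n$, such that if $T$ is a component of $\{\ell<\mu\}\subset\tX$, then all non-trivial elements of its stabilizer $\Gamma_T$ have the same non-empty fixed point set at infinity. We call $T$ a \emph{thin component}.

\begin{lem}\label{lem:thin}
Let $L\neq L'$ be lifts and let $T$ be a thin component. Then $\Gamma_L\cap\Gamma_T$ or $\Gamma_{L'}\cap\Gamma_T$ is trivial. If $\Gamma_L\cap\Gamma_T$ is trivial, then $L\cap T$ has volume at most $V$.
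\end{lem}

\begin{proof}
The fixed points of a non-trivial element of $\Gamma_L$ lie in the boundary at infinity of $L$. If both groups were non-trivial, $L$ and $L'$ would therefore have a common point at infinity. For the second assertion, an element of $\Gamma$ that takes a point of $T$ into $T$ belongs to $\Gamma_T$. Hence $L\cap T$ injects into $L/\Gamma_L$.
\end{proof}

The next lemma is clear when $S$ is closed.

\begin{lem}\label{lem:finite}
There are only finitely many $\Gamma$-orbits of pairs of lifts at distance at most $1$.
\end{lem}

\begin{proof}
For $\eta>0$, the set of points where the injectivity radius of $S$ is at least $\eta/2$ is compact, because $S$ is complete and has finite volume. Its preimage in $\tX$ is $\Gamma Q_\eta$, where $Q_\eta$ is compact and lies in finitely many lifts. On any ball $B\subset\tX$ we have $\ell\ge\eta$ for some $\eta>0$, and only finitely many translates of $Q_\eta$ meet $B$. So only finitely many lifts meet $B$. It is therefore enough to find one $\eta>0$ such that $p\in\Gamma Q_\eta$ for every pair with $d\le1$.

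Choose $R$ so that a Euclidean $k$-ball of radius $R$ has volume greater than $V$. Suppose $1\neq g\in\Gamma_L$ moves $p$ a distance $t<\mu$. Then $p$ lies in a thin component $T$, and $g\in\Gamma_T$. By Lemma \ref{lem:thin}, $T$ does not contain $L'\cap B(p',R)$. Hence $B(p,R+1)$ contains a point $y$ with $\ell(y)\ge\mu$. The points $g^jy$, for $0\le j\le1/t$, form a $\mu$-separated subset of $B(p,R+2)$. This bounds $t$ below in terms of $n$ and $V$.
\end{proof}

\section{Divergence of two lifts}\label{sec:div}

In this section $L$ and $L'$ are distinct lifts. We first show that close lifts have a large overlap. For this we allow them to have different dimensions $k$ and $k'$.

\begin{lem}[Parallel directions]\label{lem:parallel}
Suppose $k+k'\ge n$ and $d\le r/2$. Then $O_r$ contains a $1$-separated set with at least $\log(r/d)$ points. It also contains one with at least $c\,(r/d)^{a(k+k'-n)}$ points.
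\end{lem}

\begin{proof}
Let $\delta:[0,d]\to\tX$ be the orthogeodesic. The space $T_pL$ and the parallel translate of $T_{p'}L'$ along $\delta$ both lie in the $(n-1)$-dimensional space $\delta'(0)^\perp$. So their intersection $E$ has dimension at least $k+k'-n+1\ge1$.

Extend a unit vector $u\in E$ to a parallel field $u(s)$ along $\delta$, and consider the geodesics $t\mapsto\exp(tu(s))$. The first lies in $L$ and the last lies in $L'$. The Jacobi fields of this variation satisfy $|J(0)|=1$, $J'(0)=0$ and $|J''|\le|J|$. Hence $|J(t)|\le\cosh t$, and
\[
\rho(\exp(tu),L')\le d\cosh t .
\]
Define $R$ by $\cosh R=r/d$, so that $R\ge\max\{1,\log(r/d)\}$. Then $\exp(tu)\in O_r$ for $0\le t\le R$. Fixing $u$ and taking integer values of $t$ gives the first set.

By \eqref{eq:cat}, unit vectors at an angle of at least $Ce^{-aR}$ give points $\exp(Ru)$ at distance at least $1$. The unit sphere of $E$ contains at least $ce^{a(k+k'-n)R}$ vectors that are pairwise this far apart. They give the second set.
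\end{proof}

Next we show that the volume of the overlap grows quickly with $r$. The reason is that no ray in $L$ can leave $L'$ too fast.

\begin{lem}\label{lem:slow}
Let $\alpha$ be a unit speed ray in $L$ starting at $p$, and put $f(t)=\rho(\alpha(t),L')$. If $0<s\le t$ and $f(s)\le1$, then
\[
f(t)\le10f(s)\,\frac{\sinh t}{\sinh s}.
\]
\end{lem}

\begin{proof}
Put $r=f(s)$ and $\lambda=\sinh t/\sinh s$. Note that $r\ge d$ and $\lambda\ge t/s\ge1$. If $s\le3r$, then $f(t)\le r+t\le4r\lambda$. So assume $s>3r$.

Let $y=\Pi_{L'}(\alpha(s))$, and let $\alpha_1$ be the ray from $p$ through $y=\alpha_1(s_1)$. Then $|s-s_1|\le r$, so $\rho(\alpha(s),\alpha_1(s))\le2r$. By \eqref{eq:top},
\[
\rho(\alpha(t),\alpha_1(t))\le2\lambda\sinh r\le3r\lambda .
\]
It remains to show that $\rho(\alpha_1(t),L')\le7r\lambda$. If $t\le s_1$, this distance is at most $d$ by convexity. Suppose $t>s_1$. Since $s_1>d$, comparison with a Euclidean triangle shows that the angle $\theta$ of the triangle $p\,y\,p'$ at $y$ is at most $\arcsin(d/s_1)\le\pi r/(2s_1)$. The continuation of $[p',y]$ beyond $y$ lies in $L'$ and makes angle $\theta$ with $\alpha_1$. By \eqref{eq:top} again,
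\[
\rho(\alpha_1(t),L')\le\theta\sinh(t-s_1)\le\frac{\pi r}{2s_1}e^{-s_1}\sinh t\le\frac{3\pi e}{4}\,r\lambda\le7r\lambda .
\]
The third inequality uses $s_1\ge2s/3$, $s_1\ge s-1$ and $\sinh s\le se^s$.
\end{proof}

\begin{prop}\label{prop:growth}
In cases {\rm(I)} and {\rm(II)},
\begin{align}
v_r&\le Cr^hv_1&&\text{for }0<r\le1,\label{eq:decay}\\
v_1&\ge c\,d^{-\beta}&&\text{if }d\le\tfrac14.\label{eq:large}
\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:decay} we may assume $d\le r\le\frac1{10}$. We use polar coordinates on $L$ centered at $p$ and compare the two volumes one ray at a time. Fix a ray, let $f$ be as in Lemma \ref{lem:slow}, and let $s$ and $t$ be the times at which the ray leaves $O_r$ and $O_1$. Then $f(s)=r$ and $f(t)=1$, and we may assume $s>0$. If $j$ is the volume density along the ray, we must show that
\begin{equation}\label{eq:ray}
\int_0^sj\le Cr^h\int_0^tj .
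\end{equation}
For \eqref{eq:large} it is enough to find a $1$-separated subset of $O_{1/2}$ with at least $cd^{-\beta}$ points, since the open balls of radius $\frac12$ in $L$ about these points are disjoint and lie in $O_1$.

\smallskip\noindent\emph{Case} (I). The separated set is provided by Lemma \ref{lem:parallel}. By G\"unther's comparison theorem, $j'(x)/j(x)\ge(k-1)a\coth(ax)\ge h\coth x$. Thus $j(x)/\sinh^hx$ is non-decreasing. Put $\lambda=\sinh t/\sinh s$ and $\phi(x)={\rm arcsinh}(\lambda\sinh x)$. Then $\phi$ maps $[0,s]$ onto $[0,t]$, with $\phi(x)\ge x$ and $\phi'\ge1$. Hence
\[
\int_0^tj=\int_0^sj(\phi(x))\,\phi'(x)\,dx\ge\lambda^h\int_0^sj .
\]
Lemma \ref{lem:slow} gives $\lambda\ge1/(10r)$, and \eqref{eq:ray} follows.

\smallskip\noindent\emph{Case} (II). We use the projective model in $\C^{n/2,1}$, with curvature normalized to lie in $[-1,-\frac14]$ as in \cite{Goldman}. Points are represented by vectors with $\langle\mathbf x,\mathbf x\rangle=-1$. Let $W$ and $W'$ be the complex subspaces defining $L$ and $L'$, and let $A$ be the orthogonal projection onto the positive definite space $W'^\perp$. Then $\sinh(\rho(x,L')/2)=|A\mathbf x|$.

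The rays from $p$ in $L$ are $x\mapsto\cosh(x/2)\,\pp+\sinh(x/2)\,\uu$, where $\uu$ is a unit vector of $U=W\cap\pp^\perp$. Since $p$ is nearest to $L'$, we have ${\rm Re}\langle A\pp,A\uu\rangle=0$ for every $\uu\in U$. Applying this to $i\uu$ as well gives $\langle A\pp,A\uu\rangle=0$. Therefore
\begin{equation}\label{eq:cx}
\sinh^2\frac{f(x)}2=\sinh^2\frac d2\,\cosh^2\frac x2+|A\uu|^2\sinh^2\frac x2 .
\end{equation}
It follows that $\sinh(f(x)/2)/\sinh(x/2)$ is decreasing, and so
\[
\frac{\sinh(s/2)}{\sinh(t/2)}\le\frac{\sinh(r/2)}{\sinh(1/2)}\le r .
\]
In a complex hyperbolic space of real dimension $k$, the integral $\int_0^xj$ is a constant multiple of $\sinh^k(x/2)$. This proves \eqref{eq:ray} with $h=k$.

The space $U$ has real dimension $k$. The map $A$ sends it into the orthogonal complement of the non-zero vector $A\pp$ in $W'^\perp$, which has real dimension $n-k-2$. So $A$ vanishes on a complex subspace of $U$ of real dimension $2k-n+2=\beta$. By \eqref{eq:cx}, $O_{1/2}$ contains a ball of radius $R$ in a complex hyperbolic subspace of real dimension $\beta$, where $\cosh(R/2)=\sinh(1/4)/\sinh(d/2)\ge2$. This ball has $\beta$-dimensional volume at least $cd^{-\beta}$. A maximal $1$-separated subset of it therefore has at least $cd^{-\beta}$ points.
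\end{proof}

\section{The Overlap Lemma and the Tubular Neighborhood Theorem}\label{sec:tube}

Lemmas \ref{lem:basic}, \ref{lem:thin} and \ref{lem:parallel} do not require the components of $S$ to have the same dimension. In this section we drop that requirement, and $V$ is the sum of the volumes of the components. Put $\epsilon=\mu/100$.

\begin{lem}[The overlap lemma]\label{lem:overlap}
For distinct lifts $L$ and $L'$, a $1$-separated subset of $O_\epsilon(L,L')$ has at most $C(1+V)^3$ points, where $C$ depends only on $n$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $n$. For $x\in O_\epsilon$ write $x'=\Pi_{L'}(x)$. Call $x$ \emph{thick} if $\ell(x)\ge\mu/2$, and \emph{deep} otherwise.

\smallskip\noindent\emph{Step 1. A $\mu/2$-separated set of thick points has at most $CV^2$ elements.}
Choose a maximal $\epsilon$-separated subset $\mathcal P$ of $\{z\in S:\ell(z)\ge\mu/4\}$ for the intrinsic metric of $S$. The open balls of radius $\epsilon/2$ in $S$ about its points are embedded and disjoint, so $|\mathcal P|\le CV$. If $x$ is thick, then $\ell\ge\mu/4$ at both $x$ and $x'$. Label $x$ by an ordered pair of points of $\mathcal P$ lying within $\epsilon$ of the images of $x$ and $x'$ in $S$.

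Suppose $x$ and $y$ have the same label. Then there are $g\in\Gamma_L$ and $g'\in\Gamma_{L'}$ with $\rho(gx,y)\le2\epsilon$ and $\rho(g'x',y')\le2\epsilon$. Hence
\[
\rho(gx,g'x)\le\rho(gx,y)+\rho(y,y')+\rho(y',g'x')+\rho(g'x',g'x)\le6\epsilon<\ell(x).
\]
So $g=g'$, and this element is trivial by Lemma \ref{lem:basic}. Thus $\rho(x,y)\le2\epsilon<\mu/2$. The claim follows because there are $|\mathcal P|^2$ labels.

\smallskip\noindent\emph{Step 2. At most $1+CV^2$ thin components contain a deep point.}
Suppose there are at least two such components, and let $T$ be one of them. Join a deep point in $T$ to a deep point in another component by a geodesic segment. The segment lies in $O_\epsilon$ and leaves $T$. Its first point $z_T$ with $\ell(z_T)=\mu/2$ is a thick point in $T$. Since $\ell$ is $2$-Lipschitz, the open ball of radius $\mu/4$ about $z_T$ lies in $T$. The points $z_T$ are therefore $\mu/2$-separated, and Step 1 applies.

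\smallskip\noindent\emph{Step 3. A $1$-separated set of deep points in one thin component $T$ has at most $CV$ elements.}
As $x$ runs over such a set, the balls $L\cap B(x,\epsilon)$ are disjoint and lie in $L\cap T$. Likewise the balls $L'\cap B(x',\epsilon)$ are disjoint and lie in $L'\cap T$. By Lemma \ref{lem:thin}, one of $L\cap T$ and $L'\cap T$ has volume at most $V$.

\smallskip
Together the three steps give the bound $CV^2+(1+CV^2)\,CV$.
\end{proof}

\begin{thm}[Tubular neighborhood]\label{thm:tube}
Let $L$ and $L'$ be distinct lifts of $S$, of dimensions $k$ and $k'$. If $k+k'\ge n$, then
\[
\rho(L,L')\ge\exp\bigl(-C(1+V)^3\bigr),
\]
where $C$ depends only on $n$. If $k+k'>n$, then also
\[
\rho(L,L')\ge c\,(1+V)^{-\frac3{a(k+k'-n)}} .
\]
\end{thm}

\begin{proof}
We may assume $d=\rho(L,L')\le\epsilon/2$. Apply Lemma \ref{lem:parallel} with $r=\epsilon$, and bound the two resulting sets by Lemma \ref{lem:overlap}. We obtain
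\[
\log(\epsilon/d)\le C(1+V)^3\qquad\text{and}\qquad c\,(\epsilon/d)^{a(k+k'-n)}\le C(1+V)^3 .
\]
Solving for $d$ proves the theorem.
\end{proof}

Taking $k'=k$ gives items (1) and (2) of Theorem A.

\section{Orthogeodesics and volume bounds}\label{sec:vol}

We return to the case where all components of $S$ have dimension $k$. For a point $x$ on a lift $L$, let $N_r(x)$ be the number of lifts other than $L$ that meet $B(x,r)$. This function descends to $S$. Since $\Gamma_L\cap\Gamma_{L'}$ is trivial for $L\ne L'$, we have
\begin{equation}\label{eq:P}
P(r):=\int_SN_r=\sum_{(L,L')}v_r(L,L'),
\end{equation}
where the sum is over the $\Gamma$-orbits of ordered pairs of distinct lifts. By Lemmas \ref{lem:basic} and \ref{lem:finite}, $P(1)$ is finite.

\begin{lem}[Crowding]\label{lem:crowd}
For every $S\hookrightarrow X$ and $0<r\le1$,
\begin{align}
P(1)&\le Cr^{k-n}\bigl(V+P(r)\bigr),\label{eq:crowd}\\
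V^2&\le C\,\vol(X)\bigl(V+P(1)\bigr).\label{eq:cs}
\end{align}
\end{lem}

\begin{proof}
Let $\sigma$ be the sum of the volume measures of all the lifts, and put $\sigma_r(x)=\sigma(B(x,r))$. This function descends to $X$. Define
\[
I(r)=\int_S\sigma_r,\qquad J(r)=\int_X\sigma_r^2 .
\]
We use the usual unfolding identity. If $\xi$ and $\zeta$ are $\Gamma$-invariant Radon measures on $\tX$, if $F\ge0$ satisfies $F(\gamma x,\gamma y)=F(x,y)$, and if $\mathcal D$ is a fundamental domain for $\Gamma$, then
\[
\int_{\mathcal D}\int_{\tX}F(x,y)\,d\zeta(y)\,d\xi(x)=\int_{\mathcal D}\int_{\tX}F(x,y)\,d\xi(x)\,d\zeta(y).
\]
In particular, for every $t>0$,
\[
J(t)=\int_{\mathcal D}\int_{B(y,t)}\sigma_t(x)\,dx\,d\sigma(y).
\]
We have $\sigma_{r/2}(x)\le\sigma_r(y)$ for $x\in B(y,r/2)$, and $\sigma_3(x)\ge\sigma_2(y)$ for $x\in B(y,1)$. Hence
\begin{equation}\label{eq:IJ}
J(r/2)\le Cr^nI(r),\qquad I(2)\le CJ(3).
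\end{equation}

Next we compare $J$ at the two scales. By Fubini's theorem,
\[
\int_{B(x,4)}\sigma_{r/2}(z)\,dz\ge\int_{B(x,3)}\vol\,B(y,r/2)\,d\sigma(y)\ge cr^n\sigma_3(x).
\]
The Cauchy--Schwarz inequality then gives $\sigma_3(x)^2\le Cr^{-2n}\int_{B(x,4)}\sigma_{r/2}^2$. Integrating over $X$ and unfolding, we get
\begin{equation}\label{eq:JJ}
J(3)\le Cr^{-2n}J(r/2).
\end{equation}

Finally, the intersection of a lift $L'$ with $B(x,r)$ lies in the ball of radius $r$ in $L'$ about $\Pi_{L'}(x)$. If $L'$ meets $B(x,1)$, then $B(x,2)$ contains a unit ball of $L'$. So at points of the lifts we have $\sigma_r\le Cr^k(1+N_r)$ and $N_1\le C\sigma_2$. Integrating over $S$ gives
\begin{equation}\label{eq:IP}
I(r)\le Cr^k\bigl(V+P(r)\bigr),\qquad P(1)\le CI(2).
\end{equation}
Combining \eqref{eq:IJ}, \eqref{eq:JJ} and \eqref{eq:IP} proves \eqref{eq:crowd}.

For \eqref{eq:cs}, unfolding gives $\int_X\sigma_{1/2}\ge cV$. By Cauchy--Schwarz, $V^2\le C\,\vol(X)J(1/2)$. Now apply \eqref{eq:IJ} and \eqref{eq:IP} with $r=1$.
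\end{proof}

\begin{thm}\label{thm:linear}
In cases {\rm(I)} and {\rm(II)},
\begin{equation}\label{eq:main}
P(r)\le Cr^hV\qquad\text{for }0<r\le1,
\end{equation}
and the three conclusions of Theorem B hold.
\end{thm}

\begin{proof}
Summing \eqref{eq:decay} over all pairs gives $P(r)\le Cr^hP(1)$. Substituting this in \eqref{eq:crowd}, we obtain
\[
P(1)\le C_1r^{k-n}V+C_2r^{h-(n-k)}P(1)\qquad\text{for }0<r\le1,
\]
where $C_1$ and $C_2$ depend only on $n$ and $a$. In both cases $h>n-k$. We can therefore fix $r$, depending only on $n$ and $a$, so that $C_2r^{h-(n-k)}\le\frac12$. Since $P(1)$ is finite, it follows that $P(1)\le CV$. This proves \eqref{eq:main}.

By \eqref{eq:large} and \eqref{eq:P}, the orthogeodesics of length $d_i\le\frac14$ satisfy $\sum_id_i^{-\beta}\le CP(1)\le CV$. This is item (1). Item (3) follows from \eqref{eq:cs}.

For item (2), let $S_r\subset S$ be the set where $N_{2r}=0$. Its complement has volume at most $P(2r)\le Cr^hV$. Suppose two normal vectors of length less than $r$, based in $S_r$, have the same image under the exponential map. Lift them to $\tX$ so that their images still coincide. Their base points are then within distance $2r$, so they lie on the same lift $L$. The normal exponential map of $L$ is a diffeomorphism, so the two vectors are equal.
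\end{proof}

\begin{cor}\label{cor:finite}
If $X$ is closed, it contains only finitely many $S\hookrightarrow X$ satisfying {\rm(I)} or {\rm(II)}. In case {\rm(II)}, $|\chi(S)|\le C|\chi(X)|$.
\end{cor}

\begin{proof}
For finiteness it is enough to consider connected $S$. The volume of $S$ is at most $C\,\vol(X)$, and its injectivity radius is at least that of $X$. So $S$ is closed, with diameter less than some $\Delta$ depending only on $X$. Choose a lift $L$ containing a point $x$ of a fixed compact fundamental set for $\Gamma$. The group $\Gamma_L$ is generated by elements that move $x$ at most $2\Delta$, and these lie in a fixed finite subset of $\Gamma$. So there are finitely many possibilities for $\Gamma_L$. This group determines $L$, which is the union of the geodesics joining its limit points.

The last assertion follows from Theorem \ref{thm:linear}, because the Euler characteristic of a closed complex hyperbolic manifold is a non-zero dimensional constant times its volume.
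\end{proof}

\section{A Combination Theorem and Bounds on the Tube Function}\label{sec:comb}

We now construct submanifolds with thin tubes.

\subsection{A geometric combination theorem}
Fix $\delta_0=\delta_0(a)>0$ so that geodesic triangles in $\tX$ are $\delta_0$-slim, and put $r_0=5\delta_0$. The following is a standard form of Behrstock's inequality \cite{Behrstock}.

\begin{lem}\label{lem:proj}
Let $L$ and $L'$ be complete totally geodesic subspaces of $\tX$, and let $x\in\tX$. If $\rho(\Pi_L(x),\Pi_L(L'))\ge r_0$, then $\rho(\Pi_{L'}(x),\Pi_{L'}(L))\le r_0$.
\end{lem}

\begin{proof}
Put $y=\Pi_{L'}(x)$ and consider the quadrilateral with vertices $x$, $\Pi_L(x)$, $\Pi_L(y)$, $y$. Its side in $L$ has length at least $5\delta_0$. The midpoint $z$ of this side is within $2\delta_0$ of one of the other three sides. That side is not adjacent to the side in $L$, since $\Pi_L$ collapses each adjacent side to a vertex and does not increase distances. So $z$ is within $2\delta_0$ of $[x,y]$. As $\Pi_{L'}$ collapses $[x,y]$ to $y$, we get $\rho(y,\Pi_{L'}(z))\le2\delta_0$.
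\end{proof}

\begin{thm}\label{thm:comb}
Let $L$ be a complete totally geodesic subspace of $\tX$. Let $\Lambda$ be a group of isometries of $\tX$ that preserves $L$ and acts on it freely, properly and cocompactly. Let $\tau$ be an isometry with $d=\rho(L,\tau L)>0$, and put $D^\pm=\Pi_L(\tau^{\pm1}L)$. Suppose that the sets $\lambda D^+$ and $\lambda D^-$, indexed by $\lambda\in\Lambda$, are all pairwise at distance at least $2r_0$. Then
\begin{enumerate}
\item $\Gamma=\langle\Lambda,\tau\rangle$ is discrete, torsion-free, and isomorphic to $\Lambda*\mathbb Z$;
\item $S=L/\Lambda$ is embedded in $\tX/\Gamma$, and $0<w(S)\le d/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G=\Lambda*\langle t\rangle$ act on $\tX$, with $t$ acting as $\tau$. Consider its Bass--Serre tree, which has vertex set $G/\Lambda$ and an edge from $g\Lambda$ to $gt\Lambda$ for each $g\in G$. Attach the subspace $gL$ to the vertex $g\Lambda$. Subspaces at adjacent vertices are at distance $d$. The neighbors of the vertex $\Lambda$ are the cosets $\lambda t^{\pm1}\Lambda$. So the hypothesis says that, at each vertex, the projections of the subspaces at distinct neighbors are at least $2r_0$ apart.

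Let $L_0,\dots,L_j$, with $j\ge2$, be the subspaces along a path without backtracking. Write $\Pi_i=\Pi_{L_i}$ and fix $x\in L_j$. We claim that
\[
\rho(\Pi_i(x),\Pi_i(L_{i+1}))\le r_0\quad\text{and}\quad\rho(\Pi_i(x),\Pi_i(L_{i-1}))\ge r_0\qquad(1\le i\le j-1).
\]
The first inequality is trivial for $i=j-1$. For each $i$ the first implies the second, by the hypothesis. By Lemma \ref{lem:proj}, the second for $i$ implies the first for $i-1$. This proves the claim. Taking $i=1$ gives $\rho(x,L_0)\ge r_0$.

Thus subspaces attached to distinct vertices are at distance at least $\min\{d,r_0\}$. An element of $G$ that moves a point of $L$ by less than this must lie in $\Lambda$. Since $\Lambda$ acts freely and properly on $L$, the action of $G$ is faithful and discrete. The group $G$ is a free product of torsion-free groups, so it is torsion-free. Finally, the translates of $L$ are disjoint, the stabilizer of $L$ is $\Lambda$, and $\tau L$ is at distance $d$ from $L$. This proves item (2).
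\end{proof}

We apply the theorem to the following configuration in real or complex hyperbolic space. Let $\F$ be $\R$ or $\C$. In the vector space of the projective model choose an orthogonal direct sum
\begin{equation}\label{eq:config}
\F\pp\oplus\F\nn\oplus E\oplus F\oplus F',\qquad\dim F=\dim F',
\end{equation}
where $\langle\pp,\pp\rangle=-1$ and $\langle\nn,\nn\rangle=1$. Let $p'$ be the point at distance $d$ from $p$ in the direction $\nn$, represented by a vector $\pp'\in\F\pp\oplus\F\nn$. Let $L$ and $L'$ be the subspaces defined by
\[
\F\pp\oplus E\oplus F\qquad\text{and}\qquad\F\pp'\oplus E\oplus F' .
\]
The segment $[p,p']$ is perpendicular to both, so $\rho(L,L')=d$. The maps $\Pi_L$ and $\Pi_{L'}$ are induced by the linear orthogonal projections. If $\tau L=L'$, then
\[
D^+=\Pi_L(L'),\qquad D^-=\tau^{-1}\Pi_{L'}(L).
\]

\subsection{Example (No tube function below the middle dimension)}

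\begin{prop}\label{prop:notube}
Let $2k<n$. There is a closed connected real hyperbolic $k$-manifold $S$ such that for every $d>0$ there is an embedding $S\hookrightarrow X$ in a real hyperbolic $n$-manifold with $w(S)\le d/2$. If $k$ and $n$ are even, the same holds with $X$ complex hyperbolic and $S$ a complex submanifold.
\end{prop}

\begin{proof}
Since $2k<n$, there is room for \eqref{eq:config} with $E=0$ and with $F$ and $F'$ of real dimension $k$. Then $\Pi_L(L')=\{p\}$ and $\Pi_{L'}(L)=\{p'\}$, whatever the value of $d$.

The group of linear isometries of $\F\pp\oplus F$ of determinant one has a torsion-free cocompact lattice \cite{Borel}. This lattice is residually finite, and only finitely many of its conjugacy classes have translation length less than $4r_0$. So it has a finite index subgroup $\Lambda$ whose non-trivial elements move every point of $L$ at least $4r_0$. Let $\Lambda$ act trivially on the orthogonal complement of $\F\pp\oplus F$.

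Fix $q\in L$ with $\rho(p,q)=2r_0$. Choose an isometry $\tau$, holomorphic if $\F=\C$, with $\tau L=L'$ and $\tau q=p'$. Then $D^+=\{p\}$ and $D^-=\{q\}$, so Theorem \ref{thm:comb} applies. The manifold $S=L/\Lambda$ does not depend on $d$.
\end{proof}

\subsection{Small manifolds containing a given set}
When $2k\ge n$, the sets $D^\pm$ grow as $d$ tends to zero, and we must embed them in a closed manifold without wasting volume. Recall that a set is \emph{$\kappa$-quasiconvex} if every geodesic segment joining two of its points stays within distance $\kappa$ of it. Write $\mathcal N_1(Y)$ for the $1$-neighborhood of a set $Y$ in real hyperbolic space $\HH^k$.

\begin{lem}\label{lem:embed}
Let $k\ge2$ and $\kappa,b>0$. For every non-empty bounded $\kappa$-quasiconvex set $Y\subset\HH^k$ there is a closed hyperbolic manifold $\HH^k/\Lambda$ such that $\rho(Y,\lambda Y)\ge b$ for all $1\ne\lambda\in\Lambda$, and
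\[
\vol(\HH^k/\Lambda)\le C\,\vol(\mathcal N_1(Y)),
\]
where $C$ depends only on $k$, $\kappa$ and $b$.
\end{lem}

\begin{proof}
We use two results of Haglund and Wise.
\begin{itemize}
\item[(a)] There is a closed hyperbolic manifold $\HH^k/\Lambda_0$ with $\Lambda_0\cong\pi_1(Z)$, where $Z$ is a compact cube complex admitting a local isometry to the Salvetti complex $\Sigma$ of a finitely generated right-angled Artin group. A suitable finite cover of a closed arithmetic manifold of simple type has this property \cite{HW1,HW2}.
\item[(b)] A local isometry from a compact connected cube complex $H$ to $\Sigma$ lifts to an embedding of $H$ in a connected cover of $\Sigma$ whose degree is the number of vertices of $H$. This is the canonical completion \cite{HW1}; see \cite[\S2]{BHP} for the degree.
\end{itemize}
By (a), $\Lambda_0$ is a subgroup of $\pi_1(\Sigma)$, and $\widetilde Z$ is a $\Lambda_0$-invariant convex subcomplex of $\widetilde\Sigma$. Fix a point $o\in\HH^k$ and a vertex $z\in\widetilde Z$, and let $\Delta$ be the diameter of $\HH^k/\Lambda_0$. Put
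\[
\Phi=\{\phi\in\Lambda_0:\rho(\phi o,Y)\le\Delta+b\}.
\]
Then $|\Phi|\le C\,\vol(\mathcal N_1(Y))$, and $\Phi o$ is within Hausdorff distance $\Delta+b$ of $Y$. The correspondence $\phi o\mapsto\phi z$ gives a quasi-isometry from $\HH^k$ to the $1$-skeleton of $\widetilde Z$. By the Morse lemma, $\Phi z$ is $\kappa'$-quasiconvex in this graph, with $\kappa'$ independent of $Y$.

Let $H$ be the combinatorial convex hull of $\Phi z$. It lies in a uniform neighborhood of $\Phi z$; this is known \cite{Haglund}, and we include the short argument. Let $v$ be a vertex of $H$, and let $y\in\Phi z$ be nearest to $v$, at distance $D>0$. Exactly $D$ hyperplanes separate $y$ from $v$, and at most $\dim Z$ hyperplanes can cross pairwise. By Dilworth's theorem, at least $D/\dim Z$ of them bound nested half-spaces containing $v$. Since $v\in H$, the smallest of these half-spaces contains some $y'\in\Phi z$. It then contains the median of $v$, $y$ and $y'$. The median is therefore within $D-D/\dim Z$ of $v$. It also lies on a geodesic from $y$ to $y'$, so it is within $\kappa'$ of $\Phi z$. By the choice of $y$, we conclude that $D\le\kappa'\dim Z$.

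Thus $H$ has at most $C|\Phi|$ vertices. By (b), there is a subgroup $G<\pi_1(\Sigma)$ of index at most $C|\Phi|$ such that $H$ embeds in $\widetilde\Sigma/G$. Set $\Lambda=\Lambda_0\cap G$. Its index in $\Lambda_0$ is at most $C|\Phi|$, which gives the volume bound.

Suppose $\lambda\in\Lambda$ and $\rho(\lambda x,Y)<b$ for some $x\in Y$. Choose $\phi\in\Lambda_0$ with $\rho(\phi o,x)\le\Delta$. Then $\phi$ and $\lambda\phi$ both belong to $\Phi$. So $\phi z$ and $\lambda\phi z$ are vertices of $H$ with the same image in $\widetilde\Sigma/G$. They must be equal, and hence $\lambda=1$.
\end{proof}

\subsection{Tube function bounds}

\begin{thm}\label{thm:optimal}
Let $n\ge3$, $2k\ge n$ and $0<d\le\frac12$. There is a closed connected $k$-dimensional $S\hookrightarrow X$, with $X$ a real hyperbolic $n$-manifold, such that $w(S)\le d/2$ and
\begin{equation}\label{eq:examples}
\vol(S)\le\begin{cases}C\log(1/d)&\text{if }2k=n,\\ C\,d^{-(2k-n)}&\text{if }2k>n.\end{cases}
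\end{equation}
Consequently $w_{k,n}$ satisfies the bounds of Theorem D.
\end{thm}

\begin{proof}
Put $m=2k-n+1$. In \eqref{eq:config} take $\F=\R$, $\dim E=m$ and $\dim F=\dim F'=n-k-1$. The sum is then all of $\R^{n,1}$, and $L$ and $L'$ have dimension $k$. Let $M\subset L$ and $M'\subset L'$ be the $m$-dimensional subspaces defined by $\R\pp\oplus E$ and $\R\pp'\oplus E$, where $\pp'=(\cosh d)\pp+(\sinh d)\nn$.

The points of $L'$ are represented by the vectors $\pp'+\mathbf e+\mathbf f$ with $\mathbf e\in E$, $\mathbf f\in F'$ and $|\mathbf e|^2+|\mathbf f|^2<1$. Such a point projects to $(\cosh d)\pp+\mathbf e$. Hence $\Pi_L(L')$ is the open ball in $M$ with center $p$ and radius
\[
s={\rm arctanh}\frac1{\cosh d}=\log\coth\frac d2\le\log\frac3d .
\]
By symmetry, $\Pi_{L'}(L)$ is the open ball in $M'$ with center $p'$ and radius $s$.

Choose $q\in M$ with $\rho(p,q)=2s+2r_0$, and an isometry $\tau$ taking $(L,M,q)$ to $(L',M',p')$. Then $D^+$ and $D^-$ are the balls of radius $s$ in $M$ about $p$ and $q$, and they are $2r_0$ apart. The set $Y=D^+\cup[p,q]\cup D^-$ is $2\delta_0$-quasiconvex. Its $1$-neighborhood in $L$ has volume at most $C(1+s)$ if $m=1$, and at most $Ce^{(m-1)s}$ if $m\ge2$.

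Apply Lemma \ref{lem:embed} to $Y\subset L$ with $b=2r_0$, and let the resulting group $\Lambda$ act trivially on $\R\nn\oplus F'$. The hypotheses of Theorem \ref{thm:comb} hold. So $S=L/\Lambda$ embeds with $w(S)\le d/2$, and its volume satisfies \eqref{eq:examples}.

Given a large $V$, choose $d$ so that the right side of \eqref{eq:examples} equals $V$. This gives the upper bounds in Theorem D for $2k\ge n$, and Proposition \ref{prop:notube} covers $2k<n$. The lower bounds come from Theorem \ref{thm:tube} when $2k$ is $n$ or $n+1$, and from Theorem \ref{thm:linear}, case (I) with $a=1$, when $2k\ge n+2$.
\end{proof}

\begin{rem}
We have not determined the exact order of $w_{k,n}$ when $2k=n$ or $2k=n+1$, except for surfaces in $3$-manifolds, where the lower bound of \cite{B-tubular} matches our upper bound. In these dimensions $k-1\le n-k$, so the absorption in the proof of Theorem \ref{thm:linear} is not available. We also do not know whether the exponent $\beta$ in case (II) is optimal, because Lemma \ref{lem:embed} is special to real hyperbolic space.

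\medskip
{\bf Question:} Is $\log(1/w_{k,2k}(V))$ of order $V$, and is $w_{k,2k-1}(V)$ of order $1/V$? Does the inequality $\vol(X)\ge c\,\vol(S)$ hold for every pinching whenever $k\ge2$ and $2k\ge n$?
\end{rem}

\end{document}
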